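# A second-moment proof of the central limit theorems for the stochastic wave equation in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebina proved a central limit theorem and its functional version for spatial averages of the nonlinear stochastic wave equation with Riesz noise in dimensions $d\ge4$. His proof applies the Malliavin–Stein method to a regularized iteration scheme. We give a short proof that uses only second moments: the rescaled average is close in mean square, uniformly in time, to an explicit Wiener integral that has exactly the limiting law. The proof works in every dimension and for every Lipschitz nonlinearity. A separate argument gives the Wasserstein rate $R^{-\beta/2}$ for $d\ge4$.

## 1. Results

Fix $T>0$, $d\ge1$, $0<\beta<\min(2,d)$ and a Lipschitz function $\sigma:\mathbb R\to\mathbb R$. Let $U$ solve
$$
\partial_t^2U=\Delta U+\sigma(U)\dot W\quad\text{on }[0,T]\times\mathbb R^d,\qquad U(0,\cdot)=1,\quad \partial_tU(0,\cdot)=0.
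$$
The Gaussian noise $\dot W$ is white in time and has spatial covariance $\gamma(x)=|x|^{-\beta}$. Precise definitions are in Section 2. Let $B_R$ be the closed ball of radius $R$ about the origin, and put
$$
F_R(t)=\int_{B_R}\big(U(t,x)-\mathbb EU(t,x)\big)dx,\qquad \sigma_R^2(t)=\operatorname{Var}F_R(t),
$$
$$
m(s)=\mathbb E\,\sigma(U(s,0)),\qquad \tau_\beta=\int_{B_1}\int_{B_1}\gamma(x-y)\,dx\,dy.
$$
The Wasserstein distance $d_{\mathrm W}(X,Y)$ is the supremum of $|\mathbb Eh(X)-\mathbb Eh(Y)|$ over $1$-Lipschitz functions $h$.

Ebina [E2, Theorems 1.1 and 1.2] proved the following for $d\ge4$ and Lipschitz $\sigma\in C^1$.

**Theorem A.** *Assume $\sigma(1)\neq0$. As $R\to\infty$:*

1. *For $t\in[0,T]$, $\;R^{\beta-2d}\sigma_R^2(t)\to\tau_\beta\int_0^t(t-s)^2m(s)^2\,ds$.*
2. *For $t\in(0,T]$, $\;d_{\mathrm W}\big(F_R(t)/\sigma_R(t),\mathcal N(0,1)\big)\to0$.*
3. *The process $R^{\beta/2-d}F_R$ converges in law in $C([0,T])$ to the centered Gaussian process $\mathcal G$ with*
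$$
\mathbb E\,\mathcal G(t)\mathcal G(t')=\tau_\beta\int_0^{t\wedge t'}(t-s)(t'-s)\,m(s)^2\,ds.
$$

Theorem 1.1 of [E2] prints $\mathbb E[\sigma(U(s,0))^2]$ in place of $m(s)^2$. This is a misprint: Theorem 1.2 and Section 6 of [E2] have $m(s)^2$. See the remark at the end of Section 4.

### Previous work

The Malliavin–Stein approach to such theorems is due to Huang, Nualart and Viitasaari [HNV]. For the wave equation it gives the total variation rate $R^{-\beta/2}$ when $d=1$ [DNZ] and $d=2$ [BNZ], and it was recently extended to equations with drift in these dimensions [BS]. Ebina treated $d=3$ in [E1] and $d\ge4$ in [E2], in both cases without a rate. Li and Milesis [LM] avoid Malliavin calculus for the one-dimensional equation with white noise. They use Stein's method and finite-range dependence, which fails for Riesz noise.

The only earlier proof for $d\ge4$ that I know of is that of [E2]. There the wave kernel is not a nonnegative measure. The proof builds a regularized iteration, constructs and bounds its Malliavin derivatives, and estimates covariances by the Clark–Ocone formula. It then applies one-dimensional and multivariate Stein bounds, removes the regularization uniformly in $R$, and proves tightness.

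### What is new

For a bounded Borel function $f$ with compact support, define $f_R(x)=R^{\beta/2-d}f(x/R)$ and
$$
X_f(t)=\int f(x)\big(U(t,x)-1\big)dx,\qquad 
Y_f(t)=\int_0^t\!\!\int (t-s)\,m(s)f(y)\,W(ds,dy).
$$
The integrand of $Y_f$ is deterministic, so $Y_f$ is Gaussian. By scaling, the law of $Y_{f_R}$ does not depend on $R$.

**Theorem 1.** *For every such $f$, the processes $X_f$ and $Y_f$ have continuous versions, and*
$$
\lim_{R\to\infty}\ \mathbb E\sup_{t\le T}\big|X_{f_R}(t)-Y_{f_R}(t)\big|^2=0 .
$$

Theorem A follows by taking $f=\mathbf 1_{B_1}$, with no differentiability assumption on $\sigma$. The proof, in Sections 3 and 4, rests on two facts. Mixing of the noise lets us replace $\sigma(U)$ by its mean. Conservation of energy lets us ignore wave propagation at large scales.

This proof uses no Malliavin calculus, Stein's method, chaos expansion, iteration scheme or tightness criterion, and it invokes no other central limit theorem. From the theory of the equation it uses only the existence theorem of Conus and Dalang [CD], which is needed to state Theorem A. No result of [E1, E2] is used.

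Section 5, which is not needed for Theorem A, adds a rate that appears to be new.

**Theorem 2.** *Assume $\sigma(1)\ne0$ and $2\beta<d$; the latter is automatic if $d\ge4$. For each $t\in(0,T]$,*
$$
d_{\mathrm W}\big(F_R(t)/\sigma_R(t),\mathcal N(0,1)\big)=O(R^{-\beta/2}).
$$

### Credit for ideas

For $\sigma(u)=u$, explicit chaos expansions show that the first Wiener chaos dominates in related models [DNZ, HNVZ, NZ]. For nonlinear $\sigma$, replacing $\sigma(U)$ by its mean is the usual way to compute the limiting variance; see [E2, Section 6] and [GHL, Remark 1.8]. Our starting point is that the term discarded in that computation is the squared distance to a Gaussian variable, so no further normal approximation is needed.

Lemma 2 is the classical mixing argument for Gaussian processes; compare [Ma] and the ergodicity results in [CKNP]. The quadratic form in Lemma 3 underlies Dalang's integral [Da].

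## 2. Setting

We write $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. For compactly supported $f\in L^2(\mathbb R^d)$, set
$$
\tau(f)=\iint f(x)f(y)\gamma(x-y)\,dx\,dy,\qquad [f]=\tau(|f|)^{1/2}.
$$
We also use $[f]$ for vector-valued $f$. The Riesz kernel is locally integrable and positive definite:
$$
\tau(f)=c_{d,\beta}\int|\hat f(\xi)|^2|\xi|^{\beta-d}d\xi\ \ge0. \tag{1}
$$
A change of variables gives $\tau(f_R)=\tau(f)$ and $[f_R]=[f]$.

**The noise.** The variables $W_t(A)$, for $t\le T$ and bounded Borel sets $A$, form a centered Gaussian family with
$$
\mathbb E\,W_t(A)W_{t'}(A')=(t\wedge t')\int_A\int_{A'}\gamma(x-y)\,dx\,dy .
$$
The filtration is the usual augmentation of the one generated by $W$.

We use Walsh integrals [W, Chapter 2] of products $hV$. Here $h$ is deterministic, bounded and compactly supported, and $V$ is predictable and bounded in $L^2(\Omega)$. These integrals are centered and satisfy
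$$
\Big\|\int_0^t\!\!\int hV\,dW\Big\|_2^2=\int_0^t\!\!\iint h(s,x)h(s,y)\,\mathbb E[V(s,x)V(s,y)]\,\gamma(x-y)\,dx\,dy\,ds. \tag{2}
$$
We also use the stochastic Fubini theorem [W, Theorem 2.6]. If $h$ depends measurably on a parameter, with a common bound and a common compact support, then the Walsh integral commutes with integration in that parameter against a finite measure.

**The wave kernel.** The fundamental solution $G_t$ is an even distribution supported in $B_t$. For $\phi\in C_c^\infty(\mathbb R^d)$, the function $w(t)=G_t*\phi$ is smooth and compactly supported on $[0,T]\times\mathbb R^d$, and it solves
$$
\ddot w=\Delta w,\qquad w(0)=0,\qquad \dot w(0)=\phi. \tag{3}
$$

**The solution.** Let $\rho$ be a smooth even probability density supported in $B_1$, and let $\rho_n=n^d\rho(n\,\cdot)$. Conus and Dalang [CD, Sections 3–5] construct a predictable field $U$, unique up to modification, that is bounded and continuous in $L^2(\Omega)$ and has the following two properties.

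**(S)** The joint finite-dimensional distributions of the variables $U(t,x+z)$ and $W_{t'}(A+z)$ do not depend on $z\in\mathbb R^d$.

**(M)** For every $(t,x)$, with the limit taken in $L^2(\Omega)$,
$$
U(t,x)=1+\lim_{n\to\infty}\int_0^t\!\!\int (G_{t-s}*\rho_n)(x-y)\,\sigma(U(s,y))\,W(ds,dy).
$$

Property (M) is the mild equation, because the stochastic integral of the distribution $G$ is constructed as this limit. This is the solution studied in [E2].

Put
$$
Z=\sigma(U),\qquad M=\sup_{s,x}\|Z(s,x)\|_2<\infty,\qquad c_s(x)=\operatorname{Cov}\big(Z(s,x),Z(s,0)\big).
$$
By (S), $\mathbb EZ(s,x)=m(s)$ and $\operatorname{Cov}(Z(s,x),Z(s,y))=c_s(x-y)$. Clearly $|c_s|\le M^2$. The function $m$ is continuous and $m(0)=\sigma(1)$. By (M), $\mathbb EU=1$.

## 3. Three lemmas

In this section $\phi\in C_c^\infty(\mathbb R^d)$, and $w$ is the solution of (3).

**Lemma 1 (testing the equation).** *For each $t\le T$, almost surely,*
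$$
X_\phi(t)=\int_0^t\!\!\int w(t-s,y)Z(s,y)\,W(ds,dy).
$$

*Proof.* Let $I_n(x)$ be the Walsh integral in (M). By (2) and (S), $\|I_n(x)\|_2$ does not depend on $x$. It converges as $n\to\infty$, so it is bounded in $(n,x)$. Minkowski's inequality and dominated convergence give $\int\phi(x) I_n(x)\,dx\to X_\phi(t)$ in $L^2(\Omega)$.

On the other hand, stochastic Fubini gives
$$
\int\phi(x) I_n(x)\,dx=\int_0^t\!\!\int \big(w(t-s)*\rho_n\big)(y)\,Z(s,y)\,W(ds,dy).
$$
These kernels converge uniformly to $w(t-s,y)$ and have a common compact support. By (2), we may pass to the limit. ∎

**Lemma 2 (mixing).** *For each $s\le T$, $\;c_s(x)\to0$ as $|x|\to\infty$.*

*Proof.* Let $\varepsilon>0$. The variable $Z(s,0)$ is measurable with respect to the noise. Hence there are finitely many pairs $(t_i,A_i)$ and a bounded continuous function $g$ such that, with $\eta(x)=(W_{t_i}(A_i+x))_i$, the inequality
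$$
\|Z(s,x)-g(\eta(x))\|_2\le\varepsilon
$$
holds for $x=0$. By (S), it holds for every $x$.

The vector $(\eta(x),\eta(0))$ is centered Gaussian, and each half has the law of $\eta(0)$. Its cross-covariances
$$
(t_i\wedge t_j)\int_{A_i}\int_{A_j}\gamma(x+y-z)\,dz\,dy
$$
tend to $0$ as $|x|\to\infty$. So it converges in law to a pair of independent vectors, and $\operatorname{Cov}(g(\eta(x)),g(\eta(0)))\to0$. By Cauchy–Schwarz, $\limsup_{|x|\to\infty}|c_s(x)|\le\varepsilon(2M+\varepsilon)$. Let $\varepsilon\to0$. ∎

For $g,h\in C_c^\infty(\mathbb R^d)$, consider the symmetric bilinear form that appears in (2):
$$
Q_s(g,h)=\iint g(x)h(y)K_s(x-y)\,dx\,dy,\qquad K_s(x)=\mathbb E[Z(s,x)Z(s,0)]\,\gamma(x).
$$
By (1), $Q_s(g,g)=\mathbb E\,\tau\big(gZ(s,\cdot)\big)\ge0$. Thus $|g|_s=Q_s(g,g)^{1/2}$ is a seminorm. Since $|K_s|\le M^2\gamma$,
$$
|g|_s\le M[g],\qquad \sum_i|\partial_ig|_s^2\le M^2[\nabla g]^2. \tag{4}
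$$

**Lemma 3 (energy).** *For all $s,t\le T$,*
$$
|\dot w(t)-\phi|_s\le M\min\big\{2[\phi],\ T[\nabla\phi]\big\}.
$$

*Proof.* Fix $s$. Write $Q_s(g,h)=\int K_s(z)\int g(y+z)h(y)\,dy\,dz$. Integration by parts in $y$ gives $Q_s(\partial_ig,h)=-Q_s(g,\partial_ih)$. Therefore every smooth, compactly supported solution of $\ddot v=\Delta v$ on $[0,T]\times\mathbb R^d$ conserves energy in this seminorm:
$$
\frac{d}{dt}\Big(|\dot v|_s^2+\sum_i|\partial_iv|_s^2\Big)=2Q_s(\Delta v,\dot v)+2\sum_iQ_s(\partial_iv,\partial_i\dot v)=0 .
$$
Apply this to $v=w$, whose initial data are $(0,\phi)$, and to $v=\dot w$, whose initial data are $(\phi,0)$. We obtain
$$
|\dot w(t)|_s\le|\phi|_s,\qquad |\ddot w(t)|_s^2\le\sum_i|\partial_i\phi|_s^2. \tag{5}
$$
By (4), the first inequality gives $|\dot w(t)-\phi|_s\le2M[\phi]$. The second gives
$$
|\dot w(t)-\phi|_s\le\int_0^t|\ddot w(r)|_s\,dr\le TM[\nabla\phi]. \qquad ∎
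$$

## 4. Proofs of Theorem 1 and Theorem A

### Proof of Theorem 1

By stochastic Fubini, $Y_f$ is the time integral of the martingale $r\mapsto\int_0^r\!\int m(s)f(y)\,W(ds,dy)$. So it has a continuous version.

Put $D_f=X_f-Y_f$, which is linear in $f$. Write $\|D\|_*=(\mathbb E\sup_{t\le T}|D(t)|^2)^{1/2}$ for the norm of the Banach space $L^2(\Omega;C([0,T]))$.

**Step 1: smooth test functions.** Let $\phi\in C_c^\infty$. We have $w(t-s)=\int_s^t\dot w(r-s)\,dr$ and $t-s=\int_s^tdr$. Lemma 1 and stochastic Fubini therefore give
$$
D_\phi(t)=\int_0^t\big(J_1(r)+J_2(r)\big)dr,
$$
where
$$
\begin{aligned}
J_1(r)&=\int_0^r\!\!\int\big(\dot w(r-s,y)-\phi(y)\big)Z(s,y)\,W(ds,dy),\\
J_2(r)&=\int_0^r\!\!\int\phi(y)\big(Z(s,y)-m(s)\big)\,W(ds,dy).
\end{aligned}
$$
This is a continuous version of $D_\phi$. By Cauchy–Schwarz,
$$
\|D_\phi\|_*^2\le2T\int_0^T\big(\mathbb EJ_1(r)^2+\mathbb EJ_2(r)^2\big)dr.
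$$
By (2), $\mathbb EJ_1(r)^2=\int_0^r|\dot w(r-s)-\phi|_s^2\,ds$, which Lemma 3 bounds. Applying (2) to $J_2$ as well, we get
$$
\begin{aligned}
\|D_\phi\|_*^2\le{}&2T^3M^2\min\big\{4[\phi]^2,\ T^2[\nabla\phi]^2\big\}\\
&+2T^2\int_0^T\!\!\iint|\phi(x)\phi(y)|\,|c_s(x-y)|\,\gamma(x-y)\,dx\,dy\,ds.
\end{aligned} \tag{6}
$$
In particular, with $C_0^2=10T^3M^2$,
$$
\|D_\phi\|_*\le C_0[\phi]. \tag{7}
$$

**Step 2: scaling.** Apply (6) to $\phi_R$. Since $[\nabla(\phi_R)]=R^{-1}[\nabla\phi]$, a change of variables gives
$$
\|D_{\phi_R}\|_*^2\le\frac{2T^5M^2[\nabla\phi]^2}{R^2}
+2T^2\int_0^T\!\!\iint|\phi(x)\phi(y)|\,\big|c_s\big(R(x-y)\big)\big|\,\gamma(x-y)\,dx\,dy\,ds.
$$
By Lemma 2 and dominated convergence, $\|D_{\phi_R}\|_*\to0$ as $R\to\infty$.

**Step 3: general test functions.** Let $f$ be bounded with compact support, and put $\phi^n=f*\rho_n$. These functions are uniformly bounded, have a common compact support, and converge to $f$ almost everywhere. Hence $\|f-\phi^n\|_{L^1}\to0$ and $[f-\phi^n]\to0$.

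By (7), the sequence $(D_{\phi^n})$ is Cauchy for $\|\cdot\|_*$. For fixed $t$, we have $X_{\phi^n}(t)\to X_f(t)$ in $L^2(\Omega)$ by Minkowski's inequality, and $Y_{\phi^n}(t)\to Y_f(t)$ by (2). The limit of the sequence is therefore a continuous version of $D_f$. It follows that $X_f$ has a continuous version and that (7) holds for every such $f$.

Now apply (7) to $(f-\phi^n)_R$ and use the scale invariance of $[\,\cdot\,]$:
$$
\|D_{f_R}\|_*\le C_0[f-\phi^n]+\|D_{(\phi^n)_R}\|_* .
$$
Let $R\to\infty$, using Step 2, and then let $n\to\infty$. ∎

### Proof of Theorem A

Take $f=\mathbf 1_{B_1}$, so that $X_{f_R}=R^{\beta/2-d}F_R$ and $\tau(f_R)=\tau_\beta$. By (2) and polarization, the centered Gaussian process $Y_{f_R}$ has the covariance of $\mathcal G$. So it has the law of $\mathcal G$ for every $R$.

Theorem 1 now gives part 3 at once. It also gives $\|X_{f_R}(t)\|_2\to\|\mathcal G(t)\|_2$, which is part 1.

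For $t>0$ this limit is positive, because $m$ is continuous and $m(0)=\sigma(1)\ne0$. If $X,N\in L^2(\Omega)$ are nonzero and $N$ is centered Gaussian, then
$$
d_{\mathrm W}\Big(\frac X{\|X\|_2},\mathcal N(0,1)\Big)\le\Big\|\frac X{\|X\|_2}-\frac N{\|N\|_2}\Big\|_2\le\frac{2\|X-N\|_2}{\|X\|_2}. \tag{8}
$$
Taking $X=X_{f_R}(t)$ and $N=Y_{f_R}(t)$ proves part 2. ∎

**Remark on the misprint.** For $\sigma(u)=u$ we have $m\equiv1$. Part 1 and (S) show that $U(s,0)$ is not constant when $s>0$, so $\mathbb E[\sigma(U(s,0))^2]>m(s)^2$. The square in part 1 must therefore be outside the expectation.

## 5. Complement: the rate of convergence

This section uses two further published facts.

**Picard iteration** [CD, Section 4]. Set $U_0=1$, and define $U_{k+1}$ by the right side of (M) with $U_k$ in place of $U$. The $U_k$ are adapted and continuous in $L^2(\Omega)$, and $U_k(t,x)\to U(t,x)$ in $L^2(\Omega)$.

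**Gaussian maximal correlation** ([KR]; see also [J, Chapter 10]). Let $H_1,H_2$ be subspaces of a space of jointly Gaussian centered variables. Suppose that $|\mathbb E\eta_1\eta_2|\le\theta\|\eta_1\|_2\|\eta_2\|_2$ for all $\eta_i\in H_i$. If $V_i\in L^2(\Omega)$ is measurable with respect to the $\sigma$-field generated by $H_i$, then $|\operatorname{Cov}(V_1,V_2)|\le\theta\|V_1\|_2\|V_2\|_2$.

Together they make Lemma 2 quantitative. Below, $C$ depends only on $d,\beta,T$ and $\sigma$.

**Lemma 4.** *For all $s\le T$ and $x\ne0$, $\;|c_s(x)|\le C|x|^{-\beta}$.*

*Proof.* Let $H(x,r)$ be the linear span of the variables $W_t(A)$ with $t\le T$ and $A\subset x+B_r$. Let $\mathcal A(x,r)$ be the completed $\sigma$-field it generates.

We first check finite speed of propagation: $U_k(t,x)$ is $\mathcal A(x,t+\varepsilon)$-measurable for all $t$, $x$ and $\varepsilon>0$. This is clear for $k=0$. Assume it for $k$, and let $n\ge2/\varepsilon$. The integrand
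$$
(G_{t-s}*\rho_n)(x-y)\,\sigma(U_k(s,y))
$$
vanishes unless $|x-y|\le t-s+1/n$. In that case it is measurable with respect to $\mathcal A(y,s+1/n)\subset\mathcal A(x,t+\varepsilon)$.

The integrand is adapted and continuous in $L^2(\Omega)$. So its Walsh integral is an $L^2$ limit of left-endpoint Riemann sums over $[0,t]\times(x+B_{t+\varepsilon})$, and these sums are $\mathcal A(x,t+\varepsilon)$-measurable. Letting $n\to\infty$ completes the induction. Letting $k\to\infty$ shows that $Z(s,x)$ is $\mathcal A(x,L)$-measurable, where $L=T+1$.

Next we bound the correlation between $H(x,L)$ and $H(0,L)$ for $|x|\ge4L$. Fix a smooth function $\chi$ that equals $1$ on $B_{2L}$ and is supported in $B_{3L}$. Put $\kappa_x=\chi\cdot\gamma(x+\cdot)$. All derivatives of $\kappa_x$ of order at most $d$ are bounded by $C|x|^{-\beta}$. Hence
$$
|\hat\kappa_x(\xi)|\le C|x|^{-\beta}(1+|\xi|)^{-d}\le C|x|^{-\beta}|\xi|^{\beta-d}.
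$$
For bounded $g,h$ supported in $B_L$, Plancherel's theorem, Cauchy–Schwarz and (1) give
$$
\Big|\iint g(y)h(z)\gamma(x+y-z)\,dy\,dz\Big|
=\Big|\iint g(y)h(z)\kappa_x(y-z)\,dy\,dz\Big|
\le C|x|^{-\beta}\sqrt{\tau(g)\tau(h)}.
$$
Elements $\eta_1\in H(x,L)$ and $\eta_2\in H(0,L)$ are Wiener integrals of functions $g(r,y-x)$ and $h(r,y)$, with $g(r,\cdot)$ and $h(r,\cdot)$ as above. Integrating the last bound in $r$ and using Cauchy–Schwarz gives
$$
|\mathbb E\eta_1\eta_2|\le C|x|^{-\beta}\|\eta_1\|_2\|\eta_2\|_2.
$$
The maximal correlation inequality now proves the lemma for $|x|\ge4L$. For $|x|<4L$, use $|c_s|\le M^2$. ∎

### Proof of Theorem 2

Let $H$ be the closed linear span of all the $W_t(A)$. Its elements are centered Gaussian.

Define the seminorm $|\cdot|'_s$ in the same way as $|\cdot|_s$, with $Z-m$ in place of $Z$. Its kernel is $c_s\gamma$. The proof of (5) applies unchanged and gives $|\dot w(r)|'_s\le|\phi|'_s$. Hence $|w(r)|'_s\le T|\phi|'_s$.

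In Lemma 1, write $Z=m+(Z-m)$. The part containing $m$ belongs to $H$. By (2) and Lemma 4,
$$
\operatorname{dist}_{L^2}\big(X_\phi(t),H\big)^2\le T^2\int_0^t\big(|\phi|_s'\big)^2ds\le C\iint\frac{|\phi(x)\phi(y)|}{|x-y|^{2\beta}}\,dx\,dy .
$$
For $R\ge1$, take $\phi=\mathbf 1_{B_R}*\rho_n$, so that $0\le\phi\le\mathbf 1_{B_{2R}}$, and let $n\to\infty$. Since $2\beta<d$, the orthogonal projection $N_R$ of $F_R(t)$ onto $H$ satisfies
$$
\|F_R(t)-N_R\|_2\le CR^{d-\beta}.
$$
By Section 4, $R^{\beta/2-d}\|F_R(t)\|_2$ has a positive limit. So $N_R\neq0$ for large $R$, and (8) gives the rate $O(R^{-\beta/2})$. ∎
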